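\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\mt}{\kw{mt}}
\newcommand{\PL}{\kw{PL}}
\newcommand{\dom}{\kw{Dom}}
\newcommand{\Det}{\kw{Det}}
\newcommand{\Match}{\kw{Match}}
\newcommand{\chase}{\kw{Chase}}
\newcommand{\acc}{\kw{accessible}}
\newcommand{\capof}{\kw{cap}}
\newcommand{\np}{\kw{NP}}
\newcommand{\exptime}{\kw{EXPTIME}}
\newcommand{\twoexp}{\kw{2EXPTIME}}
\newcommand{\C}{\mathcal{C}}

\title{How Many Results Do We Need\\ from a Result-Bounded Data Interface?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
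A result-bounded access method returns only a limited number of the tuples that
match a lookup. Amarilli and Benedikt showed that, for some classes of integrity
constraints, the value of the limit has no effect on which conjunctive queries
can be answered. They asked whether this holds for inclusion dependencies
together with functional dependencies, and what happens over finite instances.
We answer both questions for arbitrary tuple-generating and equality-generating
dependencies. For monotone plans, one result per access always suffices, over
finite as well as unrestricted instances. For plans with negation, two results
suffice and can be necessary over unrestricted instances, while no fixed number
suffices over finite instances. We then show that answerability under unary
inclusion dependencies and functional dependencies is $\np$-complete in all four
settings. The best upper bound was $\exptime$ in one of them, and decidability
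was open in the other three. Last, we show that answerability is undecidable
under full tuple-generating dependencies.
\end{abstract}

\section{Introduction}

Data on the Web is often available only through \emph{access methods}: the user
supplies values for some attributes of a relation and receives matching tuples.
A method has a \emph{result bound} if it stops after a given number of tuples,
chosen in a way that the user does not control. A query is \emph{answerable} if
some plan computes it exactly from the methods, whatever tuples they choose, on
all instances that satisfy the integrity constraints.

\begin{exa}\label{ex:intro}
Suppose that $\kw{Directory}(\mathit{id},\mathit{address},\mathit{phone})$ can be
searched by $\mathit{id}$, with a result bound of $100$. If $\mathit{id}$
determines $\mathit{address}$, then one result is enough to find an address. To
find out whether someone has exactly one phone number, we need two results and a
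plan with negation. The second question is not a conjunctive query, but we will
see that constraints can make such questions equivalent to conjunctive queries.
\end{exa}

This model is due to Amarilli and Benedikt~\cite{AB18,AB22}. Their most general
tool is \emph{choice simplification}: every result bound can be replaced by~$1$
without losing any answerable conjunctive query (CQ). They prove this for
equality-free first-order constraints, which include tuple-generating
dependencies (TGDs). For constraints with equality, they prove it for functional
dependencies (FDs) together with \emph{unary} inclusion dependencies
(UIDs)~\cite[Theorems~7.3 and~7.4]{AB22}. They leave open the case of FDs with
general inclusion dependencies (IDs). They also leave open the finite variant of
all their results.

Our first contribution is to determine how far result bounds can be lowered
under \emph{all} dependencies, that is, arbitrary TGDs and equality-generating
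dependencies (EGDs). The answer depends on whether plans are monotone or may use
the full relational algebra (RA), and on whether instances must be finite. It is
given in the first row of Table~\ref{tab:results}. The result for monotone plans
(Section~\ref{sec:choice}) only uses closure under direct products, and it needs
no logical description of the constraints. RA plans are treated in
Section~\ref{sec:ra}.

Our second contribution (Section~\ref{sec:uid}) concerns UIDs and FDs, the one
decidable class for which~\cite{AB22} has no tight bound on monotone
answerability. We show that the problem is $\np$-complete in all four settings.
We also show that negation never helps for this class, and that a bounded method
is only useful for the attributes that its inputs determine. The latter
property, called \emph{FD simplifiability}, was another open question. It fails
for general IDs and FDs (Example~\ref{ex:nofd}).

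Third, in Section~\ref{sec:finite}, we transfer the other complexity bounds
of~\cite{AB22} to finite instances, although the reduction to query containment
on which they rest is false there. We also show undecidability for full TGDs,
and hence for weakly acyclic TGDs. Both cases were open.

\begin{table}[t]
\centering\small
\caption{Summary of results}\label{tab:results}
\medskip
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{\bfseries Monotone plans} & \multicolumn{2}{c}{\bfseries RA plans}\\
& unrestricted & finite & unrestricted & finite\\
\midrule
TGDs and EGDs: least sufficient bound & $1$ & $1$ & $2$ & none\\
& \multicolumn{2}{c}{(Cor.~\ref{cor:choice})} & (Thm~\ref{thm:two}) & (Thm~\ref{thm:none})\\
\midrule
UIDs and FDs & \multicolumn{4}{c}{$\np$-complete (Thm~\ref{thm:np})}\\
Frontier-guarded TGDs & \multicolumn{4}{c}{finite and unrestricted agree (Thm~\ref{thm:fg})}\\
Full TGDs & \multicolumn{4}{c}{undecidable (Thm~\ref{thm:full})}\\
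\bottomrule
\end{tabular}
\end{table}

\section{Related Work}

Without result bounds, answerability was studied through executable
rewritings~\cite{Li03,DLN07}, and then through interpolation~\cite{BCT16},
following work on determinacy for views~\cite{NSV10}. Recent work on views and
rules~\cite{BKMO24} also concerns deterministic interfaces. The closest work to
ours is~\cite{AB22}, and the open questions mentioned above are all in its
Section~10. For monotone answerability under UIDs and FDs, that paper proves
membership in $\twoexp$. An $\exptime$ bound was announced in~\cite{AB18}, and
the underlying bound for guarded TGDs is proved in~\cite{AB26}. The claims
of~\cite{AB18} about finite instances were withdrawn in~\cite{AB22}.

We borrow several ideas. Enlarging an instance so that accesses have many
results is the ``blowing up'' method of~\cite{AB22}. Preservation of dependencies
under products is classical~\cite{Fagin82}, and our periodic sequences form a
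Boolean power in the sense of universal algebra. For UIDs and FDs we use the
finite closure and the component-by-component analysis of Cosmadakis, Kanellakis
and Vardi~\cite{CKV90}, the finite controllability theorem of~\cite{AB20}, and
the $\np$ bound for query answering of~\cite{AB26}. Linear inequalities are a
familiar way to build finite models under counting constraints, see,
e.g.,~\cite{PH05}. Our undecidability proof uses Shmueli's encoding of grammars
in Datalog~\cite{Shmueli93}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Data and queries.}
A signature has finitely many relations, of positive arity, and finitely many
constants. An \emph{instance} $I$ is a finite or infinite set of facts, together
with a value for each constant. Two constants may share a value. We write
$\dom(I)$ for the set of values of the facts and constants, and $F_j$ for the
value at position $j$ of a fact $F$. Subinstances and homomorphisms must respect
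constants. A CQ may use constants and equalities between them, and its free
variables must occur in atoms. We write $Q(I)$ for the set of answers to $Q$ on
$I$, and $|Q|$ for its number of atoms. The only possible answer to a Boolean CQ
is the empty tuple.

The \emph{product} $I\times J$ has a fact $R((a_1,b_1),\dots,(a_n,b_n))$ for all
$R(\vec a)\in I$ and $R(\vec b)\in J$, and it interprets constants
coordinatewise. A tuple is an answer to a CQ on $I\times J$ iff its two
projections are answers on $I$ and on $J$.

\paragraph{Integrity constraints.}
A \emph{dependency} is a TGD
$\phi(\vec x)\rightarrow\exists\vec y\,\psi(\vec x,\vec y)$ or an EGD
$\phi(\vec x)\rightarrow x_i=x_j$, where $\phi$ and $\psi$ are conjunctions of
constant-free relational atoms. The models of a set of dependencies are closed
under products. The variables shared by $\phi$ and $\psi$ are \emph{exported},
and their number is the \emph{width}. A TGD is \emph{full} if $\vec y$ is empty.
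It is \emph{guarded} if one atom of $\phi$ contains all of $\vec x$, and
\emph{frontier-guarded} if one atom of $\phi$ contains all exported variables.
An ID has one atom on each side, neither repeating a variable. A UID is an ID of
width~$1$, written $p\subseteq q$ for positions $p,q$. An FD $Y\rightarrow j$ on
$R$ says that $R$-facts agreeing on the positions $Y$ agree on~$j$. As
in~\cite{AB20}, we require $Y\neq\emptyset$. This only matters in
Section~\ref{sec:uid}.

\paragraph{Access model.}
A \emph{schema} consists of a signature, a finite set $\Sigma$ of constraints,
and finitely many methods. A method $\mt$ has a relation, a set of \emph{input
positions}, and possibly a result bound $k\geq1$. It is \emph{input-free} if it
has no input position. An \emph{access} $(\mt,b)$ on $I$ gives a \emph{binding}
$b$ of the input positions to $\dom(I)$, and $\Match_I(\mt,b)$ is the set of
facts of the relation that agree with~$b$. If $\mt$ is unbounded, the only
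\emph{valid output} is this whole set. Otherwise, the valid outputs are its
subsets of size $\min(k,|\Match_I(\mt,b)|)$. A \emph{selection} $\sigma$ on $I$
chooses a valid output $\sigma(\mt,b)$ for each access.

\paragraph{Plans and answerability.}
An \emph{RA plan} is a finite sequence of commands that define temporary tables,
one of which is returned. A \emph{middleware command} evaluates a relational
algebra expression over the earlier tables, the constants, and the table holding
the empty tuple. An \emph{access command} evaluates such an expression, uses
each resulting tuple as a binding for a method, and stores the union of the
outputs. A plan is \emph{monotone} if it does not use difference. It may still
test equalities and inequalities.

A plan \emph{answers} $Q$ over a class $\C$ of instances if it returns $Q(I)$ for
every $I\in\C$ and every selection on~$I$. We say that $Q$ is
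\emph{monotonically answerable}, or \emph{RA answerable}, if such a plan exists
over the class of all models of $\Sigma$. We add the word \emph{finitely} for the
class of finite models.

\paragraph{Executable queries.}
Given $I$ and $\sigma$, let $[\mt]$ be the relation $\bigcup_b\sigma(\mt,b)$. The
output of an RA plan is defined by a fixed first-order formula over these
relations and the constants, under the active-domain semantics. An
\emph{executable query} $D$ consists of
\begin{itemize}
\item a sequence of atoms $[\mt](\vec x)$, in which every term at an input
position is a constant or occurs in an earlier atom;
\item equalities, inequalities, and an output tuple, all using constants and
variables of these atoms.
\end{itemize}
Each executable query is computed by a monotone plan. Conversely, each monotone
plan is equivalent, for all $I$ and $\sigma$, to a finite union of executable
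queries. This follows by induction on the plan: a product concatenates sequences
of atoms, a test adds a condition, a projection changes the output tuple, and an
access command appends an atom. We write $D^+$ for $D$ without its inequalities.
We write $\overline D$ for the CQ obtained from $D^+$ by replacing each $[\mt]$
by the relation of~$\mt$.

\paragraph{Counterexamples.}
A subinstance $A$ of $I$ is \emph{access-valid} in $I$ if, for every access
$(\mt,b)$ on $A$, either $\Match_A(\mt,b)=\Match_I(\mt,b)$, or $\mt$ has a bound
$k$ and $|\Match_A(\mt,b)|\geq k$. A \emph{monotone counterexample} for $Q$
consists of models $I_1,I_2$ of $\Sigma$ with $Q(I_1)\not\subseteq Q(I_2)$, and a
common subinstance $A$ that is access-valid in $I_1$. It is an \emph{RA
counterexample} if $A$ is also access-valid in~$I_2$.

A counterexample rules out plans of its kind over every class containing $I_1$
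and $I_2$. Indeed, we can serve the plan on $I_1$ from $A$, and serve it on $I_2$
with supersets of the same outputs, or with exactly the same outputs in the RA
case. Over all models, the converse holds.

\begin{thm}[{\cite[Section~4.1 and Appendix~D.1]{AB22}}]\label{thm:char}
For constraints in active-domain first-order logic, a CQ is monotonically
answerable iff it has no monotone counterexample. It is RA answerable iff it has
no RA counterexample.
\end{thm}

Our plans may use constants in bindings, as in~\cite[Example~1.5]{AB22}. To get
the theorem with this convention, replace each constant by a unary relation that
is constrained to be a singleton and has an unbounded input-free method.

\section{Choice Simplification for All Dependencies}\label{sec:choice}

We start with monotone plans. Theorem~\ref{thm:char} is not available over finite
instances, so we work directly on a plan.

\begin{thm}\label{thm:choice}
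Let $\C$ be a class of instances closed under binary products, and let $Q$ be a
CQ that has an answer on some instance of $\C$. If a monotone plan answers $Q$
over $\C$, then there is one executable query without inequalities that answers
$Q$ over $\C$, whatever positive values are given to the result bounds.
\end{thm}

A query that never has an answer has a trivial plan, so we obtain:

\begin{cor}\label{cor:choice}
Under TGDs and EGDs, and in particular under IDs and FDs, replacing all result
bounds by $1$ changes neither monotone answerability nor finite monotone
answerability.
\end{cor}

The idea is that, in a large power of an instance, we can produce many results
for an access by varying only a few coordinates. An answer of a monotone plan
depends on boundedly many results, so some coordinate is never varied.

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
Write the plan as a union of executable queries $D_1,\dots,D_\ell$. By splitting
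into cases, we can assume that each $D_i$ states, for any two terms among its
variables and the constants, whether they are equal. Discard each $D_i$ that has
no match for any instance of $\C$ and selection. Some $D_i$ remains. Let $m$
bound the number of atoms of the $D_i$, and let $k\geq 1$ be at least every
result bound. A \emph{$1$-selection} is a selection for the schema in which all
bounds are~$1$.

\medskip\noindent\emph{Step 1: $\overline{D_i}(I)\subseteq Q(I)$ for all $i$ and
all $I\in\C$.}
Let $h$ be a match of $\overline{D_i}$ in $I$. Fix a match $g$ of $D_i$ for some
$K\in\C$ and some selection on $K$. Then $(h,g)$ maps the atoms of $D_i$ to facts
of $I\times K$. It satisfies the equalities of $D_i$ because both $h$ and $g$ do,
and the inequalities because $g$ does.

If $g$ identifies two terms, then $D_i$ states that they are equal, so $h$
identifies them too. Thus the projection to $K$ is injective on the facts used by
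$(h,g)$. For each access on $I\times K$, the facts that $(h,g)$ needs from it
therefore project injectively into one valid output on $K$. Their number is
within the bound, if there is one, so they extend to a valid output. Hence
$(h,g)$ is a match of $D_i$ for some selection on $I\times K$. Its output is in
$Q(I\times K)$, and so the output of $h$ is in~$Q(I)$.

\medskip\noindent\emph{Step 2: for every $I\in\C$, $1$-selection $\sigma$ on $I$,
and $t\in Q(I)$, some $D_i^+$ returns $t$.}
Take $N>mk$. We define a selection $\tau$ on $I^N$ for the original bounds. A
binding $b$ on $I^N$ is a sequence $b^1,\dots,b^N$ of bindings on $I$, and
\[
\Match_{I^N}(\mt,b)=\prod_{j\leq N}\Match_I(\mt,b^j).
\]
There is nothing to choose unless $\mt$ is bounded and this set is nonempty. In
that case, let $F$ be the fact whose $j$-th coordinate is the unique fact of
$\sigma(\mt,b^j)$. Consider the coordinates $j$ with $|\Match_I(\mt,b^j)|\geq2$.
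Let $Z$ consist of all of them if there are at most $k$, and of $k$ of them
otherwise. Consider the matching facts that agree with $F$ outside $Z$. Either
they are all the matching facts, or there are at least $2^k\geq k$ of them. So we
can choose $\tau(\mt,b)$ among them.

In all cases, a fact of $\tau(\mt,b)$ projects into $\sigma(\mt,b^j)$ for all but
at most $k$ coordinates~$j$. Now, the diagonal copy of $t$ is in $Q(I^N)$, so it
is the output of a match of some $D_i$ under $\tau$. The atoms of this match
exclude at most $mk<N$ coordinates. Projecting to any other coordinate gives a
match of $D_i^+$ under $\sigma$ with output~$t$.

\medskip\noindent\emph{Step 3: one $D_i^+$ suffices.}
Suppose that each $D_i^+$ misses some $t_i\in Q(I_i)$ under a $1$-selection
$\sigma_i$ on some $I_i\in\C$. The product of the $\sigma_i$ is a $1$-selection
on $\prod_iI_i$. By Step~2, some $D_j^+$ returns the product of the $t_i$ under
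it. Projecting to $I_j$ gives a contradiction.

So some $D_i^+$ returns all of $Q(I)$ for every $I\in\C$ and every $1$-selection.
Any selection for any positive bounds contains a $1$-selection, so $D_i^+$ then
also returns all of $Q(I)$. By Step~1 it returns nothing else.
\end{proof}

\paragraph{Failure of FD simplification.}
The \emph{FD simplification} of~\cite{AB22} replaces each bounded method by an
unbounded method on a projection of its relation. The projection keeps the
positions $j$ such that $\Sigma$ implies the FD from the input positions to $j$.
For IDs and FDs, Corollary~\ref{cor:choice} cannot be strengthened to this
simplification.

\begin{exa}\label{ex:nofd}
Consider the IDs
\begin{align*}
R(u,y)&\rightarrow U(u), & T(u,y,x,x',w)&\rightarrow S(w,x,y),\\
R(u,y)&\rightarrow\exists x\,x'\,w~T(u,y,x,x',w), & T(u,y,x,x',w)&\rightarrow S(w,x',u),
\end{align*}
the FDs $1\rightarrow3$ and $1\rightarrow4$ on $T$, and the FDs
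$\{1,2\}\rightarrow3$ and $\{1,3\}\rightarrow2$ on $S$. There is an unbounded
input-free method on $U$, and a bounded method on $R$ with input position~$1$.

In any fact $T(u,y,x,x',w)$, we have $x=x'$ iff $y=u$. As $x$ and $x'$ depend only
on $u$, the facts $R(u,u)$ and $R(u,y)$ imply $y=u$. So we can answer
$\exists u\,R(u,u)$ by accessing $U$, then $R$, and testing whether some result
has the form $R(u,u)$.

Now let $I_1$ be the model in which each relation holds only the tuple
$(a,\dots,a)$. Let $I_2$ consist of $U(a)$ and, for $y\in\{b,c\}$, of
\[
R(a,y),\qquad T(a,y,b,c,w_y),\qquad S(w_y,b,y),\qquad S(w_y,c,a).
\]
This is a model that violates $1\rightarrow2$ on $R$. So the FD simplification
only exposes $U$ and the first column of $R$. These agree on $I_1$ and $I_2$,
while the query does not.
\end{exa}

\section{Simplifying Result Bounds for RA Plans}\label{sec:ra}

A plan with negation can notice that an access has \emph{few} results. We show
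that, over unrestricted instances, it only needs to tell one result from several.

\begin{thm}\label{thm:two}
Under TGDs and EGDs, replacing every result bound $k$ by $\min(k,2)$ does not
change RA answerability. The value $2$ cannot be lowered to $1$, even for IDs and
FDs.
\end{thm}

\begin{proof}
We use Theorem~\ref{thm:char}. A counterexample remains one when bounds are
lowered. Conversely, let $I_1,I_2,A$ be an RA counterexample for the lowered
bounds.

For an instance $I$, let $I^*$ be the subinstance of $I^{\mathbb N}$ whose facts
are the periodic sequences of facts, with arbitrary periods. If $I$ satisfies
$\Sigma$, then so does $I^*$. Indeed, EGDs hold coordinatewise. For a TGD, the
facts matching the body have a common period, and we can choose witnesses for the
head with that period. Using constant sequences and projections, we see that
$Q(I_1^*)\not\subseteq Q(I_2^*)$.

It remains to show that $A^*$ is access-valid in $I^*$ for the original bounds,
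for $I\in\{I_1,I_2\}$. Let $(\mt,b)$ be an access on $A^*$, so that
$b=(b^j)_{j\in\mathbb N}$ is a periodic sequence of bindings on $A$. Suppose that
it has different matches in $A^*$ and $I^*$. Then every $\Match_I(\mt,b^j)$ is
nonempty, and hence so is every $\Match_A(\mt,b^j)$. Further, these two sets
differ for some $j$, so $\mt$ has a bound~$k$. A periodic choice gives a match in
$A^*$, which is enough if $k=1$. If $k\geq2$, then $|\Match_A(\mt,b^j)|\geq2$.
The binding $b^j$ recurs periodically, so longer and longer periods give
infinitely many matches in $A^*$. This proves the first claim.

For the second claim, modify Example~\ref{ex:nofd}. Drop the FD
$\{1,3\}\rightarrow2$, and add the IDs
\[
T(u,y,x,x',w)\rightarrow R(u,x),\qquad T(u,y,x,x',w)\rightarrow R(u,x').
\]
Let $Q$ be $\exists u\,y\,x\,w~T(u,y,x,x,w)$. If $Q$ holds with witness $u$, then
$u$ has an $R$-successor, and as before every $R$-successor of $u$ equals $u$.
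Conversely, if some $u$ has exactly one $R$-successor, then it has a $T$-fact, in
which the new IDs force $x=x'$. So $Q$ holds iff some element of $U$ has exactly
one $R$-successor. An RA plan can test this when the bound is $2$. For the bound
$1$, take $I_1$ and $I_2$ from Example~\ref{ex:nofd}, with $b$ replaced by $a$.
They satisfy the modified constraints, and they form an RA counterexample with
$A=\{U(a),R(a,a)\}$.
\end{proof}

The instances $I^*$ are in general infinite, and this cannot be avoided.

\begin{thm}\label{thm:none}
For every prime $p$, there is a schema with TGDs and EGDs and one bounded method,
and a Boolean CQ that is finitely RA answerable when the bound is $p+1$, but not
when it is at most~$p$.
\end{thm}

\begin{proof}
Fix a prime $q>p$. Use relations for the carrier, the zero, the unit, and the
graphs of addition and multiplication. TGDs and EGDs can say that an instance,
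if nonempty, is a commutative ring satisfying the identities
\[
pq\,x=0,\qquad q(x^p-x)=0,\qquad p(x^q-x)=0.
\]
They can also say that $E(e)$ holds iff $e^2=e$, and that $R(e,y)$ holds iff
$e^2=e$ and $ey=y$. There is an unbounded input-free method on $E$, and a bounded
method on $R$ with input position $1$. The query $Q$ says that the sum of $p$
copies of the unit is zero.

By the Chinese remainder theorem, such a ring is the product of a ring with
$px=0$ and $x^p=x$, and a ring with $qx=0$ and $x^q=x$. A finite commutative ring
without nonzero nilpotents is a product of fields. So the nonempty finite models
are the rings $\mathbb F_p^{\,a}\times\mathbb F_q^{\,b}$, and $Q$ holds iff
$a=0$. The numbers of matches of the accesses to $R$ with an idempotent are the
$p^{a'}q^{b'}$ for $a'\leq a$ and $b'\leq b$. Thus $Q$ holds iff $E$ is nonempty
and none of these accesses has exactly $p$ matches. With the bound $p+1$, an RA
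plan can test this.

Now take $\mathbb F_q$ and $\mathbb F_p$ on the carriers $\{0,\dots,q-1\}$ and
$\{0,\dots,p-1\}$. For a bound of at most $p$, they form a finite RA
counterexample with
$A=\{E(0),E(1),R(0,0)\}\cup\{R(1,y)\mid 0\leq y<p\}$.
\end{proof}

\section{Simplification and Complexity for UIDs and FDs}\label{sec:uid}

In this section $\Sigma$ consists of UIDs and FDs. We call it \emph{finitely
closed} if it implies every UID and FD that holds in all its finite models.

For a bounded method $\mt$, let $\Det(\mt)$ be the closure of its input positions
under the FDs. For an unbounded method, let $\Det(\mt)$ be the set of all
positions of its relation. We call $\mt$ \emph{total} if $\Det(\mt)$ contains all
positions, and \emph{partial} otherwise. On a model of $\Sigma$, a total method
returns all matches, and the matches of an access to a partial method all agree
on $\Det(\mt)$.

An executable query $D$ is \emph{determined} if it has no inequalities, its
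equalities only relate constants, and in each atom $[\mt](\vec x)$ the positions
outside $\Det(\mt)$ hold variables that occur nowhere else, not even in the
output. Such a query returns $\overline D(I)$ on every model $I$, whatever the
selection. It can also be run over the FD simplification.

\begin{thm}\label{thm:uid}
For a schema with UIDs and FDs $\Sigma$ and a CQ $Q$, the following are
equivalent:
\begin{enumerate}
\item $Q$ is equivalent under $\Sigma$ to $\overline D$, for some determined
executable query $D$;
\item $Q$ is monotonically answerable;
\item $Q$ is RA answerable.
\end{enumerate}
If $\Sigma$ is finitely closed, they are also equivalent to the finite variants
of (2) and (3).
\end{thm}

In particular, these schemas are FD simplifiable. We will deduce:

\begin{thm}\label{thm:np}
For schemas with result bounds whose constraints are UIDs and FDs, monotone
answerability, RA answerability, and their finite variants are all
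$\np$-complete.
\end{thm}

Clearly (1) implies (2), and (2) implies (3), and likewise in the finite. For the
converse, we let $\C$ be either the class of all models of $\Sigma$, or the class
of finite models of a finitely closed $\Sigma$. We call the latter the
\emph{finite case}. In both cases $\C$ is closed under binary products and finite
disjoint unions, where the constants of a union are interpreted in its first
summand. We must show that an RA plan over $\C$ implies~(1). We first recall some
known results and prove a completion lemma.

\subsection{The Chase and the Finite Closure}\label{sec:known}

A \emph{slot} of a set of facts $K$ is a pair $(a,p)$ such that the value $a$
occurs at position $p$ in $K$. We say that $(a,p)$ is \emph{missing} in $K$ if it
is not a slot of $K$, but $K$ has a slot $(a,q)$ such that the UIDs imply
$q\subseteq p$. Two facts that violate an FD must share a slot.

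Let $K$ satisfy the FDs. The restricted chase $\chase(K)$ repeatedly fills a
missing slot by a fact with fresh values at all other positions. It is a model of
$\Sigma$, and every homomorphism from $K$ to a model of $\Sigma$ extends to
it~\cite{JK84}. Each fact of the chase descends from a single fact of $K$. So if
$t\in Q(\chase(K))$ is a tuple over $\dom(K)$, then $t\in Q(\chase(K_0))$ for a
subinstance $K_0$ of $K$ with at most $|Q|$ facts. We write $K_Q$ for the
canonical instance of $Q$ after the identifications forced by the FDs, and $t_Q$
for its output tuple. Then $Q$ is contained in a CQ $Q'$ under $\Sigma$ iff
$t_Q\in Q'(\chase(K_Q))$.

We use three further results.
\begin{description}
\item[Finite closure \cite{CKV90}.] UIDs and FDs do not interact for unrestricted
implication. From $\Sigma$ we can compute in polynomial time a finitely closed
set with the same finite models. Draw an edge from position $p$ to position $q$
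whenever $p\subseteq q$ or $q\rightarrow p$ is implied. If $\Sigma$ is finitely
closed, then it implies the reverse of each such UID or FD whose edge lies on a
cycle.
\item[Finite controllability {\cite[Theorem~I.1]{AB20}}.] Let $\Sigma$ be finitely
closed, let $K$ be a finite instance satisfying the FDs, let $Q$ be a CQ, and let
$t\notin Q(\chase(K))$ be a tuple over $\dom(K)$. Then some finite model
$J\supseteq K$ of $\Sigma$ has $t\notin Q(J)$. In particular, $K$ extends to a
finite model.
\item[Query answering {\cite[Result~2]{AB26}}.] Consider guarded TGDs of bounded
width with one head atom, in which all body atoms other than the guard come from
a fixed signature. It is in $\np$ to decide whether a finite instance and a set
of such TGDs entail a Boolean CQ.
\end{description}
The last two results are stated for Boolean constant-free queries. As usual, we
let a query refer to values of the instance by marking them with fresh unary
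relations, which occur in no constraint.

\paragraph{Derivations.}
A \emph{pair} $(F,\mt)$ of an instance $I$ is a fact $F\in I$ with a method on its
relation. Its \emph{input values} and \emph{determined values} are the values of
$F$ at the input positions and at $\Det(\mt)$. We write $F^\mt$ for $F$ with
distinct fresh values at the positions outside $\Det(\mt)$. If $I$ satisfies the
FDs, then so does $I\cup\{F^\mt\}$. Indeed, if $F^\mt$ agrees with another fact
on the determinant of an FD, then that determinant lies in $\Det(\mt)$, and hence
so does the whole FD. On these positions $F^\mt$ agrees with~$F$.

For a set $P$ of pairs of a model $I$, let $V(P)$ be the instance
$\{F^\mt\mid(F,\mt)\in P\}$, with the constants of $I$. By the above it satisfies
the FDs, and $F^\mt\mapsto F$ defines a homomorphism from $V(P)$ to~$I$.

A \emph{derivation} is a finite sequence $P$ of pairs in which each input value is
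the value of a constant or a determined value of an earlier pair. Suppose that
$t\in Q(\chase(V(P)))$ is a tuple over $\dom(I)$. Read each $F^\mt$ as an atom on
$[\mt]$, read values as variables or constants, record the equalities between
constants that hold in $I$, and output $t$. This gives a determined executable
query $D_{P,t}$ with canonical instance $V(P)$, so that
\begin{equation}\label{eq:derivation}
t\in\overline{D_{P,t}}(I)\qquad\text{and}\qquad
\overline{D_{P,t}}\text{ is contained in $Q$ under }\Sigma.
\end{equation}

We also measure how soon values are reached. The \emph{round} of an access or of
a pair is $1$ plus the largest rank of its input values, or $1$ if there are
none. The \emph{rank} $\rho(a)$ of $a\in\dom(I)$ is $0$ if $a$ is the value of a
constant. Otherwise, it is the least round of a pair of $I$ having $a$ as a
determined value. This is an inductive definition, and values that it never
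reaches have rank~$\infty$. If $\alpha$ is the maximal arity, a pair of finite
round $r$ occurs in a derivation of length at most $(\alpha+1)^r$.

\subsection{Completing an Instance}

The chase completes an instance while preserving a given homomorphism, and it
uses old values only at missing slots. We need finite completions with the same
two properties. Finite controllability does not give this, because it does not
say where old values are reused.

\begin{lem}\label{lem:complete}
Let $M\in\C$. Let $K$ be an instance that satisfies the FDs and is finite in the
finite case, and let $h:K\to M$ be a homomorphism. Then there is a set $W$ of
facts such that $K\cup W\in\C$, the map $h$ extends to a homomorphism
$K\cup W\to M$, and every slot $(a,p)$ of $W$ with $a\in\dom(K)$ is missing
in~$K$.
\end{lem}

\begin{proof}
Outside the finite case, take $W=\chase(K)\setminus K$. In the finite case, we
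turn the problem into one about integer vectors indexed by the slots of $M$.
Write $e_{c,p}$ for the unit vectors. For a fact $F$ of $M$ and a set $U$ of its
positions, let $e(F,U)=\sum_{j\in U}e_{F_j,j}$. For a value $c$ and a set $S$ of
positions at which it occurs in $M$, let $u(c,S)=\sum_{p\in S}e_{c,p}$.

A \emph{block} is a finite set of facts $L$ satisfying the FDs, together with a
homomorphism to $M$, where constants are ignored. Let $v(L)$ be the vector whose
$(c,p)$ entry counts the slots $(a,p)$ of $L$ with $a$ mapped to $c$. The disjoint
union of blocks is a block, and $v$ is additive on it. Let $\mathcal M$ be the
monoid generated by the vectors $v(L)$ for all blocks $L$, and by the vectors
$-u(c,S)$ for $S$ closed under the UIDs. We will show that $\mathcal M$ is a
group.

\medskip\noindent\emph{Step 1: a family of blocks.}
Let $w$ be a real linear form that is nonnegative on $\mathcal M$. Let $F$ be a
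fact of $M$, let $p$ be one of its positions, and let $U$ be the set of positions
$q$ such that $q\rightarrow p$ is implied. We claim that $w(e(F,U))\geq0$.

Let $X$ be the set of the other positions of $F$. For $n\geq1$, define $L_n$ to
have one fact for each $z\in\{1,\dots,n\}^X$. Its value at position $j$ is
\[
\bigl(j,\ (z_i)_{i\in X,\ i\not\rightarrow j}\bigr),
\]
where $i\not\rightarrow j$ means that this FD is not implied. We map this value
to $F_j$. If two facts agree on the determinant of an FD $Y\rightarrow j$, then
their indices differ only at coordinates $i$ that determine every position of
$Y$. Such an $i$ determines $j$, so the facts agree on $j$. Thus $L_n$ is a block.

No position of $X$ determines a position of $U$, so each position of $U$ carries
$n^{|X|}$ values. Each position of $X$ determines itself, so it carries at most
$n^{|X|-1}$ values. Hence $v(L_n)/n^{|X|}$ tends to $e(F,U)$, which proves the
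claim.

\medskip\noindent\emph{Step 2: $w$ vanishes on $\mathcal M$.}
An \emph{FD class} is a maximal set of positions that determine one another. A
\emph{UID class} is a maximal set of positions that are included in one another.
Each class lies in a strongly connected component of the graph of
Section~\ref{sec:known}. Order the components so that each edge stays in its
component or leads to an earlier one. We show by induction on the component
$\Gamma$ that
\begin{equation}\label{eq:zero}
w(e(F,\kappa))=0\qquad\text{and}\qquad w(u(c,\nu))=0
\end{equation}
for all FD classes $\kappa$ and UID classes $\nu$ in $\Gamma$, and for all $F$ and
$c$ for which these vectors are defined.

As $\Sigma$ is finitely closed, the positions that determine $\kappa$ are those
of $\kappa$ and of some FD classes in earlier components. So Step~1 and the
induction hypothesis give $w(e(F,\kappa))\geq0$. Similarly, the closure $S$ of
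$\nu$ under the UIDs consists of $\nu$ and of UID classes in earlier components.
As $w(u(c,S))\leq0$, we get $w(u(c,\nu))\leq0$.

Now consider the slots of $M$ whose position is in $\Gamma$. Since $M$ satisfies
the FDs, the distinct sets $\{(F_j,j)\mid j\in\kappa\}$ partition them. Since $M$
satisfies the UIDs, the sets $\{c\}\times\nu$ also partition them. So the sum of
$w(e_{c,p})$ over these slots is both a sum of the nonnegative terms above and a
sum of the nonpositive ones. All these terms must be zero, which
proves~\eqref{eq:zero}.

A set of positions closed under the UIDs is a union of UID classes. The slots of
a block are partitioned along FD classes just like those of $M$, so $v(L)$ is a
sum of vectors $e(F,\kappa)$. Hence $w$ vanishes on all generators
of~$\mathcal M$.

\medskip\noindent\emph{Step 3: $\mathcal M$ is a group.}
In finite dimension, a convex cone that is not all of its linear span lies in a
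closed half-space of that span. So by Step~2, the cone generated by $\mathcal M$
is a linear space. Let $x\in\mathcal M$. By Carath\'eodory's theorem, $-x$ is a
nonnegative combination of linearly independent generators. All these vectors
are integral, so the coefficients are rational. Thus $-nx\in\mathcal M$ for some
integer $n\geq1$, and $-x=(n-1)x+(-nx)$ is in $\mathcal M$.

\medskip\noindent\emph{Step 4: building $W$.}
For $a\in\dom(K)$, let $S_a$ be the closure under the UIDs of the set of positions
where $a$ occurs in $K$. The vector $\mu=\sum_a u(h(a),S_a)-v(K)$ counts the
missing slots of $K$ according to their images in $M$. As $-\mu\in\mathcal M$,
Step~3 gives $\mu\in\mathcal M$. So there is a block $L$ with
\[
v(L)=\mu+\sum_{i=1}^{\ell}u(c_i,S_i),
\]
where the $S_i$ are closed under the UIDs. Take fresh values $b_1,\dots,b_\ell$
and put $h(b_i)=c_i$. By this equation, there is a bijection from the slots of $L$
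to the set consisting of the missing slots of $K$ and of the $(b_i,p)$ for
$p\in S_i$, which preserves positions and images in $M$. Let $W$ be obtained by
renaming the entries of the facts of $L$ according to this bijection.

The renaming is injective at each position, so $W$ satisfies the FDs. It shares
no slot with $K$, so $K\cup W$ satisfies them too. In $K\cup W$, each $a\in\dom(K)$
occurs exactly at the positions $S_a$, and each $b_i$ exactly at the positions
$S_i$, so the UIDs hold. Finally, $h$ sends each fact of $W$ to the image in $M$
of the corresponding fact of~$L$.
\end{proof}

\paragraph{Gadgets.}
Let $(G,\mt)$ be a pair of $M\in\C$, with $\mt$ partial. Apply the lemma to
$M\cup\{G^\mt\}$ and to the homomorphism that fixes $M$ and sends $G^\mt$ to $G$.
No value of $M$ has a missing slot, so the resulting set $W$ contains no value of
$M$. We call $\{G^\mt\}\cup W$, with its homomorphism to $M$, the \emph{gadget}
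of $(G,\mt)$. We call $G^\mt$ its \emph{root}.

To \emph{attach} this gadget to a pair $(F,\mt)$ of a model, we add a fresh copy
of it in which the entries of the root at $\Det(\mt)$ are overwritten by those of
$F$. The result is again a model. Indeed, the root now has the form $F^\mt$, and
the other new facts share no slot with the root or with old facts, so the FDs
hold. Old values gain no slot, and the fresh values satisfy the UIDs inside the
gadget.

\subsection{Proof of the Simplification Result (Theorem~\ref{thm:uid})}

Suppose that (1) fails, and that an RA plan $\PL$ answers $Q$ over $\C$. Let
$d\geq1$ be at least its number of access commands, and let $k\geq1$ be at least
every result bound. We build two instances that disagree on $Q$. What the plan
can see of them will differ only in the number of copies of one piece.

\paragraph{Choosing two models.}
Up to renaming, there are finitely many determined executable queries $D$ with at
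most $|Q|(\alpha+1)^d$ atoms such that $\overline D$ is contained in $Q$ under
$\Sigma$. As (1) fails, each of them misses an answer to $Q$ on some instance of
$\C$. In the finite case this uses finite controllability. Take the product of
these instances and answers, with one further factor on which $Q$ has an answer
in case the list is empty. We get $I\in\C$ and $t\in Q(I)$ such that
$t\notin\overline D(I)$ for all these~$D$.

Let $V=V(P_d)$, where $P_d$ is the set of pairs of $I$ of round at most $d$. Then
$t\notin Q(\chase(V))$. Otherwise, at most $|Q|$ of these pairs would suffice,
and they would lie in a derivation $P$ of length at most $|Q|(\alpha+1)^d$. By
\eqref{eq:derivation}, the query $D_{P,t}$ would contradict the choice of $I$. So
there is $J\in\C$ with $V\subseteq J$ and $t\notin Q(J)$, again by finite
controllability in the finite case. Here we take the values of $J$ outside $V$ to
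be fresh.

Let $M=I\times J$. The natural map $V\to I$ and the inclusion $V\subseteq J$ give a
homomorphism $\lambda:V\to M$. Each value created below will also have a label
$\lambda(a)$ in $M$. We write $g(a)$ for its first component, and we put $g(a)=a$
on $\dom(I)$. Then $g$ will map every fact that we use to a fact of~$I$.

\paragraph{Padding.}
We add facts that partial methods can return without revealing anything more
about $I$. These facts must not give the plan a shortcut to values of high rank.
To ensure this, we give a rank to each new value and a \emph{cap} to each fact,
and we maintain
\begin{equation}\label{eq:cap}
\rho(a)=\min\bigl(\capof(F),\rho(g(a))\bigr)\quad\text{for each value $a$ of each fact $F$.}
\end{equation}
The facts of $I$ have cap $\infty$. Ranks never change once given, and rounds are
computed from ranks as before. In $I$, the determined values of a pair have rank
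at most its round. Truncating all ranks at a common cap preserves this
inequality. So, applying \eqref{eq:cap} to $F$ and using $g(F)\in I$, we get for
every pair:
\begin{equation}\label{eq:round}
\text{the determined values of $(F,\mt)$ have rank at most the round of $(F,\mt)$.}
\end{equation}

To \emph{pad} a fact $F$, consider each partial method $\mt$ such that the round
$r$ of $(F,\mt)$ satisfies $r\leq d$ and $r<\capof(F)$. Attach to $(F,\mt)$ $k$
copies of the gadget of $(\lambda(F),\mt)$. For $F\in I$ we use $\lambda(F^\mt)$
in place of $\lambda(F)$, which makes sense because $F^\mt\in V$. Label the new
values by the homomorphism of the gadget. Give the new facts cap $r$, and give
each new value $a$ the rank $\min(r,\rho(g(a)))$. Then pad all the new facts in
turn.

This maintains \eqref{eq:cap}. Indeed, an old value $a$ of a new root has
$\rho(a)\leq r<\capof(F)$ by \eqref{eq:round}, so
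$\rho(a)=\rho(g(a))=\min(r,\rho(g(a)))$. Caps decrease strictly along the
recursion, so its depth is at most $d$. Hence padding any set of facts of an
instance of $\C$ gives an instance of~$\C$.

Call an access or pair \emph{early} if its round is at most $d$. Call an early
pair $(F,\mt)$ \emph{returnable} if $\mt$ is total or $\capof(F)$ is at most its
round. We note two properties.
\begin{itemize}
\item If all matches of an early access have been padded, then it has a valid
output consisting of returnable facts. Indeed, if some match is not returnable,
then padding it has added $k$ returnable matches.
\item All values of a returnable pair have rank at most its round, by
\eqref{eq:cap} and \eqref{eq:round}. So if early accesses only get returnable
outputs, then by induction the $i$-th access command of $\PL$ only makes accesses
of round at most $i$. In particular, all accesses of $\PL$ are early.
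\end{itemize}

\paragraph{The first instance.}
Let $I^+\in\C$ be obtained by padding all facts of $I$. Let $A$ be its subinstance
formed of the new facts and of the facts of $I$ that are in a returnable pair.
The latter pairs have total methods, so their facts are in $V$. Thus $\lambda$ is
a homomorphism from $A$ to $M$, and $\dom(A)\cap\dom(I)\subseteq\dom(V)$. Only
values of $I$ can have missing slots in $A$. Further,
\begin{equation}\label{eq:slots}
\text{if $(F,\mt)$ is an early pair of $I$ and $j\in\Det(\mt)$, then $(F_j,j)$ is a slot of $A$.}
\end{equation}
This is witnessed by $F$ itself if $\mt$ is total, and by a root otherwise. Fix a
selection $\sigma_1$ on $I^+$ that gives returnable outputs to early accesses.
These outputs lie in~$A$.

\paragraph{The second instance.}
Apply Lemma~\ref{lem:complete} to $A$ and $\lambda$. This gives a set $W$, whose
new values we take to be fresh, and it extends $\lambda$. Give the facts of $W$
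cap $\infty$, and give each new value $a$ the rank $\rho(g(a))$. The values that
$W$ shares with $A$ are values of $I$, so \eqref{eq:cap} holds. Pad all facts of
$W$, let $B$ consist of $W$ and of the facts so added, and let
$J^+=A\cup B\in\C$. The second component of $\lambda$ is a homomorphism from
$J^+$ to $J$ that fixes $\dom(A)\cap\dom(I)$. We claim that
\begin{equation}\label{eq:apart}
\text{no early pair of $B$ has a determined value in $\dom(A)$.}
\end{equation}
First let $(F,\mt)$ be an early pair with $F\in W$. Then $(g(F),\mt)$ is a pair of
$I$ with the same round. If $F_j\in\dom(A)$ for some $j\in\Det(\mt)$, then
$F_j=g(F_j)$, so $(F_j,j)$ is a slot of $A$ by \eqref{eq:slots}. But
Lemma~\ref{lem:complete} says that it is missing in $A$, a contradiction. It
follows that the facts added by padding $W$ contain no value of $\dom(A)$ at all,
and this proves \eqref{eq:apart}. A fact of $W$ is only returnable for a total
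method, so we also see that returnable facts of $B$ contain no value of
$\dom(A)$.

We define a selection $\sigma_2$ on $J^+$, treating the early accesses as follows.
\begin{itemize}
\item If the binding is nonempty and within $\dom(A)$, then all matches are in $A$
by \eqref{eq:apart}. We use the output of $\sigma_1$. It lies in $A$ and is valid
in $I^+\supseteq A$, so it is valid here.
\item If the binding has a value outside $\dom(A)$, then all matches are in $B$. We
choose a valid output of returnable facts.
\item An input-free total method returns its output under $\sigma_1$, together with
all matches in~$B$.
\item An input-free partial method returns its output under $\sigma_1$. If its
relation is nonempty in $I$, this output reaches the bound, thanks to the
padding. Otherwise, the relation is also empty in $J^+$, because $g$ is a
homomorphism to~$I$.
\end{itemize}

\paragraph{Concluding the proof.}
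The \emph{record} of a selection is the structure formed of the constants and of
the relations $[\mt]$, restricted to the outputs of early accesses. Let
$\mathcal A$ be the record of $\sigma_1$. We have shown that the record of
$\sigma_2$ is a disjoint union $\mathcal A\sqcup\mathcal B$. Let
$\mathcal A^\circ$ be $\mathcal A$ without the constant symbols and the outputs of
input-free partial methods.

Let $n$ be the quantifier rank of the formula defining the output of $\PL$. Form
the disjoint unions
\[
I'=I^+\sqcup n\cdot J^+\qquad\text{and}\qquad J'=J^+\sqcup n\cdot J^+,
\]
which are in $\C$. Use $\sigma_1$ and $\sigma_2$ on the summands. A binding that
meets two summands has no match. Input-free total methods return everything, and
input-free partial methods are served from the first summand, which is valid for
the reason given above. All accesses of $\PL$ are then early, so its outputs are
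obtained by evaluating the formula on the two records. These are
\[
\mathcal A\sqcup n\cdot\mathcal A^\circ\sqcup n\cdot\mathcal B
\qquad\text{and}\qquad
\mathcal A\sqcup n\cdot\mathcal A^\circ\sqcup(n+1)\cdot\mathcal B .
\]

As $t\in Q(I')$, the plan returns $t$ on $I'$. So the values of $t$ lie in
$\mathcal A$, and hence in $\dom(A)\cap\dom(I)$. Duplicator wins the $n$-round
Ehrenfeucht--Fra\"iss\'e game on the two records with $t$ distinguished: she plays
the identity outside the copies of $\mathcal B$, and she pairs up these copies as
they are first visited. So the plan also returns $t$ on $J'$, and $t\in Q(J')$.
But $J'$ has a homomorphism to $J$ that fixes $t$, while $t\notin Q(J)$. This
contradiction proves Theorem~\ref{thm:uid}.\qed

\subsection{Proof of the Complexity Result (Theorem~\ref{thm:np})}

For the finite variants, we first replace $\Sigma$ in polynomial time by a
finitely closed set with the same finite models. By Theorem~\ref{thm:uid}, each of
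the four problems then amounts to deciding condition~(1). Monotone answerability
is $\np$-hard without constraints or result bounds,
see~\cite{Li03} and~\cite[Proposition~6.1]{AB22}, and in that case the four
problems coincide. It remains to show that (1) is in~$\np$.

Let $I=\chase(K_Q)$, and let $P_\infty$ be the set of its pairs of finite round.
We claim that (1) holds iff
\begin{equation}\label{eq:test}
t_Q\in Q(\chase(V(P_\infty))).
\end{equation}
If \eqref{eq:test} holds, then it holds with some derivation $P$ in place of
$P_\infty$. By \eqref{eq:derivation}, the query $\overline{D_{P,t_Q}}$ is then
equivalent to $Q$ under $\Sigma$. Conversely, let $D$ witness (1). Then
$\overline D$ has a match in $I$ with output $t_Q$. As $D$ is executable and
determined, this match sends its atoms to pairs of finite round. Sending the
variables at undetermined positions to the corresponding fresh values gives a
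match in $V(P_\infty)$ with the same output. As $\overline D$ is contained in $Q$
under $\Sigma$, we get~\eqref{eq:test}.

If \eqref{eq:test} holds, then at most $|Q|$ pairs are needed. So we guess a set
$P$ of at most $|Q|$ atoms, each with a method, whose terms are variables or
values of $K_Q$. We check two conditions.
\begin{enumerate}
\item[(a)] Some assignment of the variables sends $P$ into $P_\infty$.
\item[(b)] Reading the variables as values, we have $t_Q\in Q(\chase(V(P)))$.
\end{enumerate}
Condition \eqref{eq:test} yields such a guess. Conversely, (a) gives a
homomorphism $V(P)\to V(P_\infty)$ that fixes the values of $K_Q$, so (a) and (b)
imply~\eqref{eq:test}.

Condition (b) is CQ entailment under UIDs. For (a), add to $K_Q$ the facts
$\acc(c)$ for the values $c$ of constants. Add to the UIDs the rules
\[
R(\vec x)\wedge\bigwedge_{i\text{ input of }\mt}\acc(x_i)\rightarrow\acc(x_j)
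\]
for each method $\mt$, with relation $R$, and each $j\in\Det(\mt)$. A universal
model is given by $I$, with $\acc$ holding on the values of finite rank. So (a)
says that these facts and rules entail the CQ formed of the atoms of $P$ and of
the $\acc$ atoms for their input terms. In both (a) and (b), the rules are guarded
TGDs of width $1$, and $\acc$ is the only relation used beside a guard. By the
query answering result of Section~\ref{sec:known}, both checks are in $\np$.\qed

\section{Finite Answerability and Undecidability for TGDs}\label{sec:finite}

We now turn to the remaining questions of~\cite{AB22} on finite instances and on
full TGDs. The reduction to query containment in that paper expresses the absence
of counterexamples. We first note that it is false over finite instances, for the
usual reason that first-order formulas are local.

\begin{exa}\label{ex:finite}
Let UIDs and FDs say that a binary relation $E$ is the graph of a permutation.
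There are three unbounded methods: one on $E$ with input position $1$, an
input-free one on a unary relation $U$, and one on a unary relation $S$ with input
position~$1$. Let $Q$ be $\exists x\,y~S(x)\wedge E(x,y)\wedge U(y)$.

An access-valid subinstance of a finite model contains the $U$-facts, the cycle of
each element of $U$, and the $S$-facts on these cycles. So there is no finite
counterexample. But consider a long cycle with a single element in $U$. A fixed
plan never reaches the predecessor of this element, so it cannot tell whether the
predecessor is in $S$. Thus $Q$ is not finitely RA answerable.
\end{exa}

The complexity bounds nevertheless survive. Theorem~\ref{thm:np} covers the
classes with FDs, and the next result covers the others.

\begin{thm}\label{thm:fg}
Under frontier-guarded TGDs, finite and unrestricted answerability coincide, both
for monotone plans and for RA plans.
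\end{thm}

By~\cite{AB22}, the finite problems are therefore $\twoexp$-complete for
frontier-guarded TGDs, $\exptime$-complete for IDs, and $\np$-complete for IDs of
bounded width.

\begin{proof}
A plan over all models is a plan over the finite ones. Conversely, suppose that
there is no plan over all models. Theorem~\ref{thm:char} gives a counterexample,
which remains one when all bounds are set to~$1$. As in~\cite{AB22}, describe its
instances $I_1,I_2,A$ by three copies $R,R',R_A$ of each relation. Use the two
copies of $\Sigma$, the facts $\acc(c)$ for the constants, and the rules
\begin{align*}
R_A(\vec x)&\rightarrow R(\vec x)\wedge R'(\vec x)\wedge\textstyle\bigwedge_i\acc(x_i),\\
\textstyle\bigwedge_i\acc(x_i)\wedge R(\vec x,\vec y)&\rightarrow R_A(\vec x,\vec y)
&&\text{for an unbounded method with inputs $\vec x$,}\\
\textstyle\bigwedge_i\acc(x_i)\wedge R(\vec x,\vec y)&\rightarrow\exists\vec z\,R_A(\vec x,\vec z)
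&&\text{for a bounded method with inputs $\vec x$.}
\end{align*}
For RA plans, add the last two kinds of rules with $R'$ in the body. A
counterexample for the bound $1$ then amounts to a model in which $Q$ is not
contained in its primed copy. All rules are frontier-guarded. CQ containment under
such rules is the same over finite and unrestricted instances~\cite{BGO14,BCS15},
so there is a finite counterexample $I_1,I_2,A$ for the bound~$1$.

Let $k\geq1$ be at least every result bound. Let $K$ contain all facts over
$\{1,\dots,k\}$, with the constants interpreted as $1$. It satisfies all TGDs. If
an access on $A\times K$ has different matches in $A\times K$ and in an instance
$I_i\times K$ for which $A$ was access-valid in $I_i$, then its method is bounded
and has a non-input position, and its projection has a match in $A$. So it has at
least $k$ matches in $A\times K$. Thus $I_1\times K$, $I_2\times K$, $A\times K$
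is a finite counterexample for the original bounds.
\end{proof}

For full TGDs the chase terminates, and query containment is decidable. However,
bounded methods can make a plan follow arbitrarily long paths.

\begin{thm}\label{thm:full}
Under full TGDs, monotone answerability, RA answerability, and their finite
variants are undecidable, even for a fixed query and three methods with
bound~$1$.
\end{thm}

\begin{proof}
It is undecidable whether two context-free grammars over $\{0,1\}$ without empty
productions generate a common word. Take two such grammars, with disjoint
nonterminals and start symbols $S_1,S_2$. Use a binary relation $E_X$ for each
terminal or nonterminal $X$. For each production $X\to X_1\cdots X_n$, use the rule
$\bigwedge_i E_{X_i}(x_{i-1},x_i)\rightarrow E_X(x_0,x_n)$. For $a\in\{0,1\}$, add
\begin{gather*}
\kw{Root}(x)\rightarrow\kw{Node}(x),\qquad
E_a(x,y)\rightarrow\kw{Node}(y),\qquad
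E_{S_1}(x,y)\wedge E_{S_2}(x,y)\rightarrow\kw{Goal}(x),\\
\kw{Goal}(z)\rightarrow\kw{Root}(z),\qquad
\kw{Goal}(z)\wedge\kw{Node}(x)\rightarrow E_a(x,z).
\end{gather*}
There is an input-free method on $\kw{Root}$, and a method with input position $1$
on each of $E_0$ and $E_1$, all with bound $1$. The query $Q$ is
$\exists z\,\kw{Goal}(z)$.

Suppose that both grammars generate a word $w$. Consider the monotone plan that
fetches a root, follows the letters of $w$ from it, and returns true if no access
has an empty output. If it returns true, the rules derive a $\kw{Goal}$ fact from
the path that it found. If $Q$ holds, then there is a root and every node has
successors for both letters, so the plan returns true. Thus it answers~$Q$.

Suppose now that there is no common word, and consider an RA plan with $d$ access
commands. Let $T$ be the complete binary tree of depth $d$, with edges in $E_0$
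and $E_1$ and with its root $r$ in $\kw{Root}$. A tree has at most one path between
two nodes, so the least model containing $T$ has no $\kw{Goal}$ fact. The least
model containing $T\cup\{\kw{Goal}(r)\}$ satisfies $Q$. Both models are finite,
and on both we can serve all accesses of the plan by the facts of $T$. So the plan
does not answer $Q$ over finite models.
\end{proof}

\section{Summary and Conclusion}

Under arbitrary dependencies, one result per access is enough for monotone plans.
Two results are enough for RA plans over unrestricted instances, and no fixed
number is enough for them over finite instances. Under UIDs and FDs, negation and
undetermined attributes are of no use, and all four answerability problems are
$\np$-complete. We close with two limitations.

\paragraph{RA plans over finite instances.}
The proof of Theorem~\ref{thm:none} uses TGDs with several body atoms. For IDs and
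FDs alone, the lower bound of Theorem~\ref{thm:two} applies, as its counterexample
is finite. We do not know whether the bound $2$ suffices in that case.

\paragraph{Other constraints.}
Theorem~\ref{thm:choice} does not subsume the result of~\cite{AB22} on
equality-free first-order logic, since constraints with disjunction need not be
preserved under products. Some restriction is needed: choice simplification fails
for first-order constraints with equality~\cite[Example~9.1]{AB22}. Finally,
Sections~\ref{sec:choice} and~\ref{sec:ra} cover FDs with an empty determinant,
since these are EGDs. Section~\ref{sec:uid} does not, because it relies on
disjoint unions.

\end{document}
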